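\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\W}{{\mathcal W}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Convexity for double cosets]
{A short proof of the convexity property for $K_\C$-double cosets
and an application to spherical functions}
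\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive the non-linear convexity theorem of Kr\"otz and Otto for the
complex crown of $SL(2,\R)/SO(2)$ from a single identity for an
eigenvector. The extension to semisimple groups, which Kr\"otz obtained
from asymptotics of spherical functions, is proved separately by a
direct minimization argument.
\end{abstract}
\maketitle

\section{Introduction}

Let $X=G/K$ be a Riemannian symmetric space of the non-compact type and
let $x_o$ be the base point of $X_\C=G_\C/K_\C$. The {\it complex crown}
of $X$, introduced by Akhiezer and Gindikin (cf.\ \cite{AG}), is the domain
\[ \Xi=G\exp(i\Omega).x_o\subseteq X_\C\ ; \]
see Section 2 for the notation. Spherical functions continue
holomorphically to $\Xi$, and the continuations are locally
$K_\C$-invariant. One therefore wants to locate the points of $\Xi$
within the polar domain
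\[ \Xi_P=K_\C A_\C.x_o\ . \]
The main result of Kr\"otz and Otto \cite[Th.\ 4.1]{KO} does this for
the hyperbolic plane:

\medskip\noindent{\bf Theorem 3.1.} {\it Let $G=SL(2,\R)$, $g\in G$ and
$Y\in\Omega$. If $x=g\exp(iY).x_o$ lies in $\Xi_P$, then
\begin{equation}\label{main}
x\in K_\C A\exp(i\conv(\W Y)).x_o\ .
\end{equation}}

The proof in \cite{KO} computes a trace in Iwasawa coordinates, places
it in a region bounded by a hyperbola, and then needs a separate lemma
on the map $u\mapsto u+u^{-1}$ to get back from the trace to an
eigenvalue. We estimate the eigenvalue directly, by pairing the
eigenvalue equation with its eigenvector, and all three steps disappear.
The resulting proof takes a few lines and quotes no other result. The
device itself is classical: it is the inclusion of the spectrum in the
numerical range (cf.\ \cite[Ch.\ 1]{HJ}), and the matrix inequality it
yields is a special case of results of Horn and Steinberg \cite{HS}.
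What we add is the observation that it proves Theorem 3.1.

It was conjectured in \cite{KO} that (\ref{main}) holds for every
semisimple group, and the case $SO_e(1,n)$ was checked there. The
general case is due to Kr\"otz \cite[Th.\ 2.1]{K}. He compares two
estimates for spherical functions with large spectral parameter: an
upper bound from the complex convexity theorem of \cite{GK}, and a lower
bound from Harish-Chandra's series expansion and the $c$-function. He
remarks that a direct geometric proof seems difficult. Section 4, which
is independent of Section 3, contains such a proof:

\medskip\noindent{\bf Theorem 4.1.} {\it Let $G$ be semisimple,
$g\in G$, $Y\in\Omega$ and $x=g\exp(iY).x_o$. Then the closure of
$K_\C.x$ meets $A\exp(i\conv(\W Y)).x_o$. In particular,
{\rm(\ref{main})} holds whenever $x\in\Xi_P$.}

\medskip Here we minimize a function over the orbit closure and compute
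one derivative. This strategy goes back to Kempf and Ness \cite{KN}; for
related moment map methods applied to double cosets see \cite{HeS, Mi}.
Our choice of function was suggested by the way invariant
plurisubharmonic functions on $\Xi$ arise from convex functions on
$\Omega$ (cf.\ \cite{BHH, KS}). No result of these five papers is used.

In the last section we recover the boundedness theorem
\cite[Th.\ 5.2]{KO} from the identity of Section 3 and Euler's integral.

\section{Notation and standard facts}

Our conventions are those of \cite{KO}. Let $\fg=\fk+\fp$ be a Cartan
decomposition of a real semisimple Lie algebra, with Cartan involution
$\theta$. Let $\fa\subseteq\fp$ be maximal abelian, with restricted
roots $\Sigma$, root spaces $\fg^\alpha$ and Weyl group $\W$. Put
\[ \Omega=\{Y\in\fa:\ |\alpha(Y)|<\pi/2\ \text{ for all }
\alpha\in\Sigma\}\ . \]
The group $G_\C$ is simply connected with Lie algebra $\fg_\C$, and
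$G,K,A,K_\C,A_\C$ are its analytic subgroups with Lie algebras
$\fg,\fk,\fa,\fk_\C,\fa_\C$. Convex hulls are denoted by $\conv(\cdot)$.

The rest of this section is needed only in Section 4. We give $\fg$ the
inner product $\la S,T\ra=-B(S,\theta T)$, where $B$ is the Killing
form. For $V\in\fp$ the operator $\ad V$ is symmetric and interchanges
$\fk$ and $\fp$. So even functions of $\ad V$ preserve these two
subspaces and odd functions interchange them. The set
\[ \Omega_\fp=\{V\in\fp:\ \|\ad V\|<\pi/2\} \]
is open, convex and $\Ad(K)$-invariant, and $\Omega_\fp\cap\fa=\Omega$.
We recall three facts.

\begin{enumerate}
\item[(F1)] Commuting elements of $\fp$ can be moved simultaneously into
$\fa$ by $\Ad(K)$.
\item[(F2)] For $x\in\Xi_P$ the orbit $K_\C.x$ is closed in $X_\C$
(cf.\ \cite{R, Ma}; in this form \cite[Lemma 1.2.2]{K}).
\item[(F3)] For $Y\in\fa$ one has
$\fa\cap\conv(\Ad(K)Y)=\conv(\W Y)$.
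\end{enumerate}

The last one comes from the easy half of Kostant's linear convexity
theorem \cite{Ko}, and has the following well-known proof. For regular
$H\in\fa$, a maximum point of $\la H,\cdot\ra$ on $\Ad(K)Y$ commutes
with $H$, hence lies in $\fa\cap\Ad(K)Y=\W Y$. Regular elements being
dense, the two convex sets in (F3) have the same support function.

\section{The convexity theorem for $SL(2,\R)$}

In this section $G=SL(2,\R)$, $K_\C=SO(2,\C)$, and $\fa$ consists of the
matrices $Y=\diag(y,-y)$ with $y\in\R$. Then $Y\in\Omega$ means
$|y|<\pi/4$, and $\conv(\W Y)=[-1,1]\cdot Y$.

\begin{theorem}\label{sl2}
Let $g\in G$ and $Y\in\Omega$. If $g\exp(iY)\in K_\C A_\C K_\C$, then
\[ g\exp(iY)\in K_\C A\exp(i\conv(\W Y))K_\C\ . \]
\end{theorem}

\begin{proof}
Write $g\exp(iY)=kak'$ with $k,k'\in K_\C$ and $a=\diag(z,z^{-1})$.
Multiplying each side by its transpose gives
$g\exp(2iY)g^t=ka^2k^{-1}$. This matrix therefore has an eigenvector
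$v\in\C^2$ with eigenvalue $z^2$ and $\bar v^tv=1$. Put $w=g^tv$.
Since $g$ is real,
\begin{equation}\label{key}
z^2=\bar v^t g\exp(2iY)g^tv=e^{2iy}|w_1|^2+e^{-2iy}|w_2|^2\ .
\end{equation}
As $2|y|<\pi/2$, it follows that $|\arg z^2|\le 2|y|$. Thus
$z=\pm re^{i\varphi}$ with $r>0$ and $|\varphi|\le|y|$, that is,
$a\in\pm A\exp(i\conv(\W Y))$. Since $-{\bf 1}\in K_\C$, the theorem
follows.
\end{proof}

\begin{remark}\label{positive}
The computation (\ref{key}) applies to every eigenvalue of
$g\exp(2iY)g^t$, whether or not $g\exp(iY)\in K_\C A_\C K_\C$. As
$w\neq0$, both eigenvalues have positive real part. Hence
$\re\tr(hh^t)>0$ for all $h.x_o\in\Xi$.
\end{remark}

\section{The convexity theorem for semisimple groups}

Now let $G$ be any group as in Section 2, and consider the
$K$-equivariant map
\[ \Psi:\fp\times\fp\to X_\C,\qquad \Psi(U,V)=\exp(U)\exp(iV).x_o\ . \]
The idea is to make $U$ and $V$ as small as possible along a
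$K_\C$-orbit, which forces them to commute.

\begin{theorem}\label{general}
Let $g\in G$, $Y\in\Omega$ and $x=g\exp(iY).x_o$. Then the closure $\cO$
of $K_\C.x$ meets $A\exp(i\conv(\W Y)).x_o$. In particular,
{\rm(\ref{main})} holds whenever $x\in\Xi_P$.
\end{theorem}

\begin{proof}
Let $Q=\conv(\Ad(K)Y)$, a compact subset of $\Omega_\fp$. Write
$g=\exp(U_0)k$ with $U_0\in\fp$ and $k\in K$. Then $x=\Psi(U_0,V_0)$
with $V_0=\Ad(k)Y\in Q$. For $n\geq1$ let $(U_n,V_n)$ minimize the
proper function
\[ |U|^2+|V|^2+n\dist(V,Q)^2 \]
on the closed set $\Psi^{-1}(\cO)$. The minimum is at most
$|U_0|^2+|V_0|^2$ for every $n$. So a subsequence converges to a point
$(U_\infty,V_\infty)\in\Psi^{-1}(\cO)$ with $V_\infty\in Q$, and along
this subsequence $V_n$ eventually lies in $\Omega_\fp$.

The squared distance to a closed convex set is convex and
differentiable. Thus Lemma \ref{commute} below, with
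$f=\frac n2\dist(\cdot,Q)^2$, gives $[U_n,V_n]=0$ for these $n$, and so
$[U_\infty,V_\infty]=0$. By (F1) we may assume that
$U_\infty,V_\infty\in\fa$. Then $V_\infty\in\conv(\W Y)$ by (F3), and
$\Psi(U_\infty,V_\infty)$ is the required point. If $x\in\Xi_P$, then
$\cO=K_\C.x$ by (F2), and (\ref{main}) follows.
\end{proof}

\begin{lemma}\label{commute}
Let $\cO\subseteq X_\C$ be $K_\C$-invariant, and let $f:\fp\to\R$ be
convex, differentiable and $\Ad(K)$-invariant. Suppose that
\[ F(U,V)=\tfrac12|U|^2+\tfrac12|V|^2+f(V) \]
attains its minimum on $\Psi^{-1}(\cO)$ at a point $(U,V)$ with
$V\in\Omega_\fp$. Then $[U,V]=0$.
\end{lemma}

\begin{proof}
Put $H=V+\nabla f(V)$. By invariance $H$ is orthogonal to $[V,\fk]$,
which means that $[V,H]=0$. By (F1) we may assume that $V,H\in\fa$.
For the reflection $s_\alpha\in\W$ in a root $\alpha$, convexity gives
$\la\nabla f(V),s_\alpha V-V\ra\le f(s_\alpha V)-f(V)=0$. This says that
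$\alpha(V)\alpha(\nabla f(V))\geq0$, so
\begin{equation}\label{sign}
\alpha(V)\alpha(H)\geq\alpha(V)^2\qquad(\alpha\in\Sigma)\ .
\end{equation}

Write $C=\ad U$, $D=\ad V$ and $b=\exp(U)\exp(iV)$. We identify the
tangent space at $b.x_o$ with $\fp_\C$: the velocity of a curve
$b(t).x_o$ with $b(0)=b$ is the $\fp_\C$-component of $b^{-1}b'(0)$.
By the formula for the differential of $\exp$, the vector
$\tau=d\Psi(\dot U,\dot V)$ is the $\fp_\C$-component of
$e^{-iD}\frac{1-e^{-C}}{C}\dot U+\frac{1-e^{-iD}}{D}\dot V$. Hence
\[ \re\tau=\cos D\,\frac{\sinh C}{C}\,\dot U,\qquad
\im\tau=\frac{\sin D}{D}\,\dot V+\sin D\,\frac{\cosh C-1}{C}\,\dot U\ . \]
This triangular system is invertible because $\|D\|<\pi/2$, so $\Psi$ is
a local diffeomorphism at $(U,V)$. Since $C$ and $D$ are symmetric with
$CU=0$ and $DH=0$, the same formulas give
\begin{equation}\label{dF}
dF(\dot U,\dot V)=\la U,\dot U\ra+\la H,\dot V\ra
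=\la U,(\cos D)^{-1}\re\tau\ra+\la H,\im\tau\ra\ .
\end{equation}

Now let $Z=(\cosh C)^{-1}[H,U]\in\fk$. The curve $\exp(itZ)b.x_o$ stays
in $\cO$, so for small real $t$ it lifts to a smooth curve in
$\Psi^{-1}(\cO)$ through $(U,V)$. Its velocity is the $\fp_\C$-component
of $ie^{-iD}e^{-C}Z$, namely
\[ \tau=\sin D\,\cosh C\,Z-i\cos D\,\sinh C\,Z
=\sin D\,[H,U]+i\cos D\,(C\tanh C)H\ . \]
By minimality (\ref{dF}) vanishes for this $\tau$. Writing $U_\alpha$
for the component of $U$ in $\fg^\alpha$, we obtain
\[ 0=\sum_{\alpha\in\Sigma}\alpha(H)\tan(\alpha(V))\,|U_\alpha|^2
+\la H,(C\tanh C)H\ra\ . \]
The last term is non-negative because $C$ is symmetric. By (\ref{sign})
and $|\alpha(V)|<\pi/2$, the coefficient of $|U_\alpha|^2$ is positive
if $\alpha(V)\neq0$, and it is zero otherwise. Therefore
$[V,U]=\sum_\alpha\alpha(V)U_\alpha=0$.
\end{proof}

\section{An application to spherical functions}

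We return to $G=SL(2,\R)$. On $X_\C$ define the holomorphic function
$\zeta(h.x_o)=\frac12-\frac14\tr(hh^t)$. It is classical that the
spherical functions on $X$ are the Legendre functions
\[ \phi_s={}_2F_1(s,1-s;1;\zeta)\qquad(s\in\C) \]
(cf.\ \cite[Introduction, \S4]{H}). If $\phi_s$ is positive definite,
then its eigenvalue $s(1-s)$ for $-\Delta$ is real and non-negative, so
that $\re s=\frac12$ or $s\in[0,1]$.

\begin{theorem}
Every positive definite spherical function on $X$ extends to a bounded
holomorphic function on $\Xi$.
\end{theorem}

\begin{proof}
As $\phi_0=\phi_1=1$, we may assume that $0<\re s<1$. Then Euler's
integral reads
\[ \phi_s=\frac{\sin\pi s}{\pi}\int_0^1
t^{-s}(1-t)^{s-1}(1-t\zeta)^{-s}\,dt\ . \]
By Remark \ref{positive} we have $\re\zeta<\frac12$ on $\Xi$, hence
$\re(1-t\zeta)>\frac12$ for $0\le t\le1$. So $(1-t\zeta)^{-s}$ is
holomorphic on $\Xi$ and has modulus at most $2e^{\pi|\im s|/2}$. Since
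$t^{-s}(1-t)^{s-1}$ is integrable, the integral is the required
extension.
\end{proof}

\end{document}
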